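\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Mp}{\mathcal{M}_p}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Mock theta functions over $p$-adic modular forms]{Differential transcendence of mock theta functions over $p$-adic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

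\begin{abstract}
The mock modular Eisenstein series $E_2$ is a $p$-adic modular form, and it satisfies an algebraic differential equation. We show that mock theta functions have neither property, nor any combination of the two. For every prime $p$, a mock theta function of weight $1/2$ or $3/2$ with non-zero shadow satisfies no algebraic differential equation whose coefficients are $p$-adic modular forms, of any weights and levels. This applies to Ramanujan's examples, to Hurwitz class numbers, to the smallest parts function, and to the mock modular Eisenstein series of Mertens, Ono, and Rolen. The proof lets Hecke operators act on the solutions of the linearized equation, and then applies the Cartier operator to a series of small divisor sums.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Mock theta functions are the generating functions of many arithmetic sequences. Three familiar examples come from partition ranks, from Andrews' smallest parts function, and from Hurwitz class numbers:
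\[
R(\zeta;q):=\sum_{n\geq0}\frac{q^{n^2}}{(\zeta q;q)_n(\zeta^{-1}q;q)_n},\qquad \sum_{n\geq1}spt(n)q^n,\qquad \sum_{n\geq0}H(n)q^n.
\]
Here $q:=e^{2\pi i\tau}$ and $(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$, and $R(-1;q)$ is Ramanujan's third order function $f(q)$. One would like to know how much of the algebraic theory of modular forms extends to such series.

The model to compare with is the Eisenstein series $E_2:=1-24\sum_{n\geq1}\sigma_1(n)q^n$. Although it is only mock modular, it belongs to that theory in two ways. With $D:=q\,\frac{d}{dq}$, Ramanujan found the differential equation $12DE_2=E_2^2-E_4$, and Serre \cite{Serre} showed that $E_2$ is a $p$-adic modular form for every $p$. Mock modular forms of integral weight $2-k\leq0$ behave similarly. The operator $D^{k-1}$ makes them modular, and suitable corrections of them are $p$-adic modular forms \cite{BGK,CC,GKO}.

Mertens, Ono, and Rolen \cite{MOR} pursued this analogy in half-integral weight. For a non-trivial primitive Dirichlet character $\psi$, they built a mock modular Eisenstein series out of the small divisor sums
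\[
\sigma_\psi^{\rm sm}(n):=\sum_{\substack{x>y\geq1\\ x^2-y^2=n}}\psi(xy)(x-y).
\]
They showed that, after multiplication by a theta function and application of powers of $U(p)$, it becomes congruent to a modular form modulo high powers of $p$. This raises the question of whether any exact relation ties mock theta functions to $p$-adic modular forms. We show that no algebraic or differential equation does so.

To state this, fix a prime $p$ and any field isomorphism $\C\cong\overline{\Q}_p$. We use the wide notion of $p$-adic modular form due to Katz. Let $V$ be the ring of those $g\in\C[[q]]$ for which there are an integer $N\geq1$ and a finite extension $L/\Q_p$ such that $g$ is a uniform $p$-adic limit of finite sums of holomorphic modular forms with coefficients in $L$. These forms may have any integral weights and may live on any of the groups $\Gamma_1(Np^r)$. We write
\[
\Mp:=\operatorname{Frac}(V)\subset\cL:=\C((q)).
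\]
A series $F\in\cL$ is \emph{differentially algebraic} over a field $E\subset\cL$ if $F,DF,D^2F,\dots$ are algebraically dependent over $E$. Otherwise it is \emph{differentially transcendental}.

Let $e\in\{0,1\}$ and $v:=\Im(\tau)$. For a periodic function $\varphi\colon\Z\to\C$, put
\begin{equation}\label{Rdef}
R_\varphi(\tau):=\sum_{y\neq0}\varphi(y)\sgn(y)\,y^e\,\Gamma\!\left(\tfrac12-e,4\pi y^2v\right)q^{-y^2}.
\end{equation}
Only the odd part of $\varphi$ contributes if $e=0$, and only the even part if $e=1$. A \emph{mock theta function of weight $\frac12+e$} is a meromorphic function $F$ on $\HH$, with Fourier expansion in $\cL$, which has a non-holomorphic part
\begin{equation}\label{Fminus}
F^-(\tau)=cv^{-1/2}+\sum_{t}R_{\varphi_t}(t\tau).
\end{equation}
This means that $F+F^-$ transforms with weight $\frac12+e$ under a subgroup of finite index in $\SL_2(\Z)$, with roots of unity as multipliers, and has at most linear exponential growth at the cusps. The sum is over finitely many square-free $t\geq1$, and $c=0$ if $e=0$. The shadow of $F$ is a combination of unary theta functions, and it is non-zero when some $R_{\varphi_t}$ is non-zero. This is the usual notion (see \cite{ZagierB}), with $\tau$ rescaled to make the exponents integral, and with poles permitted as in \cite{MOR}.

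\begin{theorem}\label{Main}
Let $F$ be a mock theta function of weight $1/2$ or $3/2$ with non-zero shadow. For every prime $p$, the series
\[
F,\ DF,\ D^2F,\ D^3F,\ \dots
\]
are algebraically independent over $\Mp$.
\end{theorem}

\begin{remark}
The primes $2$ and $3$ and the primes dividing the level are included. The theorem also holds over any extension of $\Mp$ generated by differentially algebraic series. One may therefore allow $q$ itself, Eichler integrals, and iterated integrals of $p$-adic modular forms among the coefficients of the equation. In particular, $F$ is differentially transcendental over $\C(q)$.
\end{remark}

\begin{remark}
Algebras of mock modular forms which are closed under $D$ have been constructed from rank moments (see \cite{Rausch}). By Theorem~\ref{Main}, a $D$-stable algebra containing a mock theta function with non-zero shadow is never finitely generated, even after adjoining all $p$-adic modular forms.
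\end{remark}

\begin{remark}
The theorem treats one mock theta function at a time. We expect that several mock theta functions with linearly independent shadows are jointly differentially independent over $\Mp$. We have not been able to prove this.
\end{remark}

For the examples above, Theorem~\ref{Main} gives the following.

\begin{corollary}\label{Examples}
For every prime $p$, each of the following series is differentially transcendental over $\Mp$:
\begin{enumerate}
\item[i)] $R(\zeta;q)$, for every root of unity $\zeta\neq1$;
\item[ii)] $\sum_{n\geq1}spt(n)q^n$;
\item[iii)] $\sum_{n\equiv b\ (\mathrm{mod}\ a)}H(n)q^n$, whenever $-b$ is a square modulo $a$;
\item[iv)] $\sum_{n\geq1}\sigma_\psi^{\rm sm}(n)q^n$, for every non-trivial primitive character $\psi$.
\end{enumerate}
\end{corollary}

The condition in iii) is necessary, since otherwise the series is a modular form.

\begin{remark}
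The closest earlier results that we know of exclude congruences of Ramanujan type for mock theta functions. These are due to Ahlgren and Kim \cite{AK}, Andersen \cite{Andersen}, Beckwith, Raum, and Richter \cite{BRR}, and Wang \cite{Wang}. They concern the vanishing of coefficients modulo a prime along an arithmetic progression.
\end{remark}

A $p$-adic modular form need not converge anywhere on $\HH$, so asymptotic expansions at roots of unity cannot be used to prove Theorem~\ref{Main}. Reduction modulo $p$ does not suffice either, because every series satisfies $D^pF=DF$ modulo $p$. Our main tool is a formal statement which removes the differential equation first.

For a root of unity $\zeta$ and $m\geq1$, let $\sigma_{\zeta,m}$ be the substitution $q\mapsto\zeta q^m$. We call a field $\C\subset E\subset\cL$ \emph{Hecke stable} if $DE\subset E$ and, for each of these substitutions $\sigma$, the field $E$ is an algebraic extension of $\sigma(E)$. We also use the sieving operators
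\[
P_{z,m}\Big(\sum c(n)q^n\Big):=\sum_{n\equiv z\ (\mathrm{mod}\ m)}c(n)q^n,\qquad\text{so that}\qquad P_{z,m}=\frac1m\sum_{\zeta^m=1}\zeta^{-z}\sigma_{\zeta,1}.
\]

\begin{theorem}\label{Rigidity}
Let $E$ be Hecke stable, let $F\in\cL$, and let $N\geq1$. Suppose that the following hold for every $m=M^2$ with $M\geq1$ and $M\equiv1\pmod N$:
\begin{enumerate}
\item[(a)] $P_{z,m}F$ is algebraic over $E$ whenever $-z$ is not a square modulo $m$;
\item[(b)] $P_{0,m}F-\lambda_mF(q^m)$ is algebraic over $E$ for some $\lambda_m\in\C^\times$.
\end{enumerate}
If $F$ is differentially algebraic over $E$, then $D^rF$ is algebraic over $E$ for some $r\geq0$.
\end{theorem}

Section~\ref{SmallDiv} constructs mock theta functions from small divisor sums and shows that none of their derivatives is algebraic over $\Mp$. Section~\ref{RigidityProof}, which is independent of it, proves Theorem~\ref{Rigidity}. The two results are combined in Section~\ref{MainProof}.

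\section{Small divisor series and $p$-adic modular forms}\label{SmallDiv}

\subsection{$p$-adic modular forms}

We call a series \emph{integral} if its coefficients lie in the ring of integers of a finite extension of $\Q_p$. A bar denotes reduction modulo the maximal ideal. In characteristic $p$ we write $j$ for the reduction of the modular invariant.

We need one fact from Katz's theory (see \cite{Katz1}, \cite[Chapter V]{Katz2}, and \cite[Chapter I]{Gouvea}). An integral element of $V$ is the $q$-expansion of a generalized $p$-adic modular function, so its reduction is the expansion of a function on an Igusa curve. In particular,
\begin{equation}\label{KatzFact}
\text{if $g\in V$ is integral, then $\overline g$ is algebraic over $\F_p(j)$.}
\end{equation}

\begin{lemma}\label{MpLemma}
The following are true:
\begin{enumerate}
\item The field $\Mp$ is Hecke stable.
\item A mock theta function with $F^-=0$ is algebraic over $\Mp$.
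\item If $g\in\cL$ is integral and algebraic over $\Mp$, then $\overline g$ is algebraic over $\F_p(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $h$ is modular of weight $k$, then $Dh-\frac k{12}E_2h$ is modular. Since $E_2\in V$ and $D$ is continuous, we have $DV\subset V$. The operators $\sigma_{\zeta,m}$ and $U(m)\colon\sum c(n)q^n\mapsto\sum c(mn)q^n$ are continuous and multiply levels by a fixed integer, so they also preserve $V$. Hence $V\cap\C[[q^m]]=\sigma_{\zeta,m}(V)$. Each $g\in V$ is a root of $\prod_{\xi^m=1}(X-g(\xi q))$, whose coefficients lie in this subring.

(2) Such an $F$ is a meromorphic modular form for a subgroup of finite index, so it is algebraic over $\C(E_4,E_6)$.

(3) Take a non-trivial relation $\sum h_ig^i=0$ with $h_i\in V$. The coefficients of the $h_i$ are bounded and lie in one finite extension of $\Q_p$. After scaling, all $h_i$ are integral and some $\overline{h_i}$ is non-zero. Now reduce the relation and apply \eqref{KatzFact}.
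\end{proof}

The next lemma is the modular analogue of one half of Christol's theorem, with the geometric proof explained in \cite{Bridy}. It uses Serre's identification of $U(p)$ with the Cartier operator (see \cite{Cais}).

\begin{lemma}\label{Cartier}
If $g\in\F_{p^f}((q))$ is algebraic over $\F_p(j)$, then the series $g|U(p^k)$, for $k\geq0$ divisible by $f$, form a finite set.
\end{lemma}

\begin{proof}
The series $Dj=-E_4^2E_6/\Delta$ is non-zero modulo $p$, and it is algebraic over $\F_p(j)$ by \eqref{KatzFact}. Thus $\F_{p^f}(j,Dj,g)$ is the function field of a smooth projective curve $X$ over $\F_{p^f}$. Since $1/j=q+O(q^2)$, its $q$-adic completion is $\F_{p^f}((q))$. The rational differential
\[
\omega:=g\,\frac{dj}{Dj}=g\,\frac{dq}q
\]
lies in the finite set $H^0(X,\Omega^1(Z))$ for some effective divisor $Z$. The Cartier operator preserves this set. On expansions it is given by
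\[
\sum c(n)q^n\frac{dq}q\longmapsto\sum c(pn)^{1/p}q^n\frac{dq}q,
\]
so its $f$-th power acts as $U(p^f)$.
\end{proof}

\subsection{Small divisor series}

We now write down mock theta functions with prescribed non-holomorphic parts. Put $c_0:=-1/(2\sqrt\pi)$ and $c_1:=1/(4\sqrt\pi)$, and abbreviate
\[
\sideset{}{^*}\sum_{x,y}:=\sum_{x>y>0}-\sum_{x<y<0}.
\]
The following is a specialization of Zwegers' work on Appell--Lerch sums.

\begin{lemma}\label{Appell}
Let $a\not\equiv0$ and $b\not\equiv a\pmod N$, and let $\mathbf 1_a$ be the indicator function of $a+N\Z$. Then
\[
\Big(\sum_{x\equiv b\ (N)}q^{x^2}\Big)^{-1}\sideset{}{^*}\sum_{\substack{x\equiv b\ (N)\\ y\equiv a\ (N)}}y^eq^{x^2-y^2}
\]
is a mock theta function of weight $\frac12+e$ with non-holomorphic part $c_eR_{\mathbf 1_a}$.
\end{lemma}

\begin{proof}
Let $\vartheta(u):=\sum_{\nu\in\frac12+\Z}q^{\nu^2/2}e^{2\pi i\nu(u+1/2)}$ and $\mathsf E(x):=2\int_0^xe^{-\pi t^2}dt$, and put
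\begin{align*}
\widetilde\mu(u_1,u_2):={}&\frac{e^{\pi iu_1}}{\vartheta(u_2)}\sum_{n\in\Z}\frac{(-1)^nq^{n(n+1)/2}e^{2\pi inu_2}}{1-q^ne^{2\pi iu_1}}\\
&+\frac i2\sum_{\nu\in\frac12+\Z}\Big\{\sgn(\nu)-\mathsf E\Big(\big(\nu+\tfrac{\Im(u_1-u_2)}v\big)\sqrt{2v}\Big)\Big\}(-1)^{\nu-\frac12}q^{-\nu^2/2}e^{-2\pi i\nu(u_1-u_2)}.
\end{align*}
By \cite[Theorem 1.11]{Zwegers}, this function obeys the elliptic and modular transformation laws of a Jacobi form of weight $\frac12$ with index form $-\frac12(u_1-u_2)^2$, with roots of unity as multipliers.

Assume $0<a<N$, and set $\alpha:=a/N$, $\beta:=b/N$, $w:=e^{2\pi iz}$, and
\[
\Phi(z):=q^{-\frac12(\frac12-\alpha)^2}w^{\alpha-\frac12}\,\widetilde\mu\Big((\beta-\alpha)\tau+1+z,\ \big(\beta-\tfrac12\big)\tau+\tfrac12\Big).
\]
This is a translate of $\widetilde\mu$ by torsion points, and it is smooth at $z=0$. It therefore obeys the modular law of weight $\frac12$ and index $-\frac12$ on a subgroup of finite index. Hence $(2\pi i)^{-e}\partial_z^e\Phi(0)$ has weight $\frac12+e$. Its growth at the cusps is at most linear exponential, since $\SL_2(\Z)$ permutes the torsion points.

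Substituting in the definition gives
\begin{align*}
\Phi(z)={}&\Big(\sum_{X\in\beta+\Z}q^{X^2/2}\Big)^{-1}\sum_{X\in\beta+\Z}\frac{w^\alpha q^{(X^2-\alpha^2)/2}}{1-wq^{X-\alpha}}\\
&-\frac12\sum_{Y\in\alpha+\Z}\Big\{\sgn(Y)-\mathsf E\Big(\big(Y-\tfrac{\Im z}v\big)\sqrt{2v}\Big)\Big\}w^Yq^{-Y^2/2}.
\end{align*}
Expanding the geometric series turns the numerator of the first term into $\sum^*w^Yq^{(X^2-Y^2)/2}$, summed over $X\in\beta+\Z$ and $Y\in\alpha+\Z$. For the second term we use
\[
\sgn(x)-\mathsf E(x)=\frac{\sgn(x)}{\sqrt\pi}\,\Gamma\big(\tfrac12,\pi x^2\big),\qquad \Gamma\big(-\tfrac12,x\big)=2x^{-1/2}e^{-x}-2\Gamma\big(\tfrac12,x\big).
\]
These show that its contribution to $(2\pi i)^{-e}\partial_z^e\Phi(0)$ is
\[
c_e\sum_{Y\in\alpha+\Z}\sgn(Y)\,Y^e\,\Gamma\big(\tfrac12-e,2\pi Y^2v\big)q^{-Y^2/2}.
\]
The lemma follows on replacing $\tau$ by $2N^2\tau$ and multiplying by $N^e$.
\end{proof}

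We choose the data so as to suit the prime $p$. Fix integers $a\geq1$ and $s>2v_p(2a)$. We call a periodic function $\varphi$ \emph{adapted} if it is supported on $a+p^s\Z$ and $\max_y|\varphi(y)|_p=1$. For such a function, define
\begin{equation}\label{Gdef}
\Theta:=\sum_{x\equiv-a\ (p^s)}q^{x^2},\qquad \Lambda_e:=\sideset{}{^*}\sum_{\substack{x,y\\ x\equiv-a\ (p^s)}}\varphi(y)y^eq^{x^2-y^2},\qquad G_\varphi:=\frac{\Lambda_e}\Theta.
\end{equation}

Then $G_\varphi$ is a mock theta function with non-holomorphic part $c_eR_\varphi$. To see this, let $N$ be a period of $\varphi$ divisible by $p^s$, and split $\Theta=\sum_b\Theta_b$ and $\Lambda_e=\sum_b\Lambda_{e,b}$ according to the class $b$ of $x$ modulo $N$. Since $p^s\nmid2a$, Lemma~\ref{Appell} applies and shows that every $\Lambda_{e,b}/\Theta_b$ has non-holomorphic part $c_eR_\varphi$. The function $G_\varphi$ is the combination of these quotients whose coefficients are the modular functions $\Theta_b/\Theta$, and these coefficients sum to $1$.

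\subsection{Transcendence over $\Mp$}

\begin{proposition}\label{Transcendence}
If $\varphi$ is adapted and $r\geq0$, then $D^rG_\varphi$ is transcendental over $\Mp$.
\end{proposition}

\begin{proof}
We first show that $\overline{\Lambda_0}$ is transcendental over $\F_p(j)$. Let $N$ be a period of $\varphi$, and let $\F_{p^f}$ contain the values of $\overline\varphi$. Define $\chi(h):=\varphi(h/2)-\varphi(-h/2)$ for even $h$, and $\chi(h):=0$ for odd $h$. This function has period $2N$ and is supported on $h\equiv\pm2a\pmod{p^s}$. As $\varphi(y)$ and $\varphi(-y)$ are never both non-zero, there is a least $h_0\in\{1,\dots,2N\}$ for which $\chi(-h_0)$ is a unit.

In terms of $d:=|x-y|$ and $d'=|x+y|$, the series $\Lambda_0$ is the small divisor series
\[
\Lambda_0=\sum_{\substack{0<d<d'\\ p^s\mid d'}}\chi(d'-d)\,q^{dd'}.
\]
In every non-zero term we have $v_p(d)=\kappa:=v_p(2a)$. So if $k\geq\kappa+s$ and $K:=p^{k-\kappa}$, then $p^k\mid dd'$ exactly when $K\mid d'$. It follows that
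\[
\Lambda_0|U(p^k)=\sum_{n\geq1}\ \sum_{0<d<Kn}\chi(Kn-d)\,q^{nd/p^\kappa}.
\]
Let $k$ run through an infinite set of multiples of $f$ on which $K$ is constant modulo $2N$ and exceeds $N$. Then the series $S:=\sum_{n,d\geq1}\chi(Kn-d)q^{nd/p^\kappa}$ does not depend on $k$, and
\[
S-\Lambda_0|U(p^k)=\sum_{n,h\geq1}\chi(-h)\,q^{n(Kn+h)/p^\kappa}.
\]
The terms with $n\geq2$ have $n(Kn+h)>4K>K+h_0$. Hence the reduction of the right-hand side vanishes to order exactly $(K+h_0)/p^\kappa$. These orders are distinct, so the series $\overline{\Lambda_0}|U(p^k)$ are distinct. By Lemma~\ref{Cartier}, $\overline{\Lambda_0}$ is transcendental over $\F_p(j)$.

We now pass to $G_\varphi$. On the support of $\varphi$ we have $y/a\equiv1\pmod p$, so $a^{-e}\Lambda_e$ is integral with reduction $\overline{\Lambda_0}$. The series $\Theta$ has integer coefficients and leading coefficient $1$, so $a^{-e}G_\varphi$ is integral as well.

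The exponents of $\Lambda_e$ are divisible by $p^s$, and those of $\Theta$ are congruent to $a^2$ modulo $p^s$. Every exponent $n$ of $G_\varphi$ therefore satisfies $n\equiv-a^2\pmod{p^s}$, and so $n/(-a^2)\equiv1\pmod p$. Consequently
\[
(-a^2)^{-r}a^{-e}\,\Theta\cdot D^rG_\varphi
\]
is integral with reduction $\overline{\Lambda_0}$. By Lemma~\ref{MpLemma} (3) it is transcendental over $\Mp$. Since the modular form $\Theta$ is algebraic over $\Mp$, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{Rigidity}}\label{RigidityProof}

We linearize the differential equation by means of K\"ahler differentials, as in Johnson \cite{Johnson}. We then compare its singularity at $q=0$ with its pullback under $q\mapsto q^m$. This comparison is familiar from the study of series which satisfy both a linear differential equation and a Mahler equation (see \cite{SS}). Finally, a dimension count forces all exponents of all solutions of the linearized equation to be negatives of squares.

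\subsection{Differential modules}

A \emph{differential module} is a finite-dimensional $\cL$-vector space $W$ with an additive map $\nabla$ such that $\nabla(g\omega)=(Dg)\omega+g\nabla\omega$. We use the following parts of their formal classification \cite[Chapter 3]{vdPS}.

Each non-zero $W$ has a largest \emph{slope}, which is a non-negative rational number. It is zero exactly when $\nabla$ has a constant matrix in some basis. In that case $W$ is called \emph{regular singular}, and the classes in $\C/\Z$ of the eigenvalues of this matrix are its \emph{exponents}. The slopes of a subquotient of a direct sum occur among those of the summands, and so do the exponents if the summands are regular singular. Pullback by $\sigma_{\zeta,m}$ multiplies slopes and exponents by $m$.

Suppose that $W$ is regular singular with exponents in $\frac1u\Z/\Z$. Put
\[
\cR:=\C((q^{1/u}))[\log q],\qquad D\log q=1,
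\]
and let $\Sol(W)$ be the space of $\cL$-linear maps $\phi\colon W\to\cR$ with $\phi\nabla=D\phi$. The constant system $DY=CY$ has the fundamental matrix $\exp(C\log q)$, which is invertible over $\cR$. Hence $\dim_\C\Sol(W)=\dim_\cL W$, and no non-zero element of $W$ is killed by all of $\Sol(W)$. If $W'\subset W$ is a submodule, then the restriction map $\Sol(W)\to\Sol(W')$ has kernel $\Sol(W/W')$. It is therefore surjective.

\subsection{The linearized equation}

\begin{proof}[Proof of Theorem~\ref{Rigidity}]
Let $E'\subset\cL$ be the field of all series which are differentially algebraic over $E$. It is stable under $D$ and under all $\sigma_{\zeta,m}$. Put
\[
\Omega:=\cL\otimes_{E'}\Omega_{E'/E}.
\]
Since $D$ and $\sigma=\sigma_{\zeta,m}$ preserve $E$, they act on $\Omega$ by
\[
\nabla(h\,dg):=(Dh)\,dg+h\,d(Dg),\qquad\sigma(h\,dg):=\sigma(h)\,d(\sigma g),
\]
and we have $\nabla\sigma=m\sigma\nabla$. As we are in characteristic zero, $dg=0$ if and only if $g$ is algebraic over $E$.

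For $g\in E'$, let $W(g)$ be the $\cL$-span of $dg,d(Dg),d(D^2g),\dots$. This is a differential module. Its dimension is the transcendence degree of $E(g,Dg,\dots)$ over $E$, which is finite. Because $E$ is algebraic over $\sigma(E)$, the modules $W(g)$ and $W(\sigma g)$ have the same dimension. So $\sigma$ identifies $W(\sigma g)$ with the pullback of $W(g)$.

If $W(F)=0$, we may take $r=0$. Assume that $W(F)\neq0$. For $m=M^2$ as in the theorem, put
\[
W_m:=\sum_{\zeta^m=1}W(F(\zeta q))\subset\Omega.
\]
Hypotheses (a) and (b) say that
\begin{equation}\label{LinHyp}
d(P_{z,m}F)=0\quad\text{if $-z$ is not a square modulo $m$},\qquad d(P_{0,m}F)=\lambda_m\,d\big(F(q^m)\big).
\end{equation}
In particular, $W(F(q^m))\subset W_m$.

\medskip
\noindent\emph{Step 1: $W(F)$ is regular singular with rational exponents.}
Fix one such $m>1$. Let $\delta$ be the largest slope of $W(F)$. The slopes of $W_m$ are at most $\delta$, while its submodule $W(F(q^m))$ has the slope $m\delta$. Hence $\delta=0$. The same inclusion shows that the finite set of exponents of $W(F)$ is stable under multiplication by $m$. The exponents are therefore rational.

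Let $u$ be a common denominator of the exponents, and let $\cR$ be as above. The map $\phi\mapsto\phi(dF)$ identifies $\Sol(W(F))$ with a finite-dimensional $\C$-vector space $\cS\subset\cR$. This is the space of solutions of the linearized equation. We say that $n\in\frac1u\Z$ \emph{occurs} in $A\in\cR$ if some term $q^n(\log q)^i$ of $A$ has a non-zero coefficient.

From now on let $M\equiv1\pmod{Nu}$. Then $u$ is invertible modulo $m$, so every $n\in\frac1u\Z$ has a residue class modulo $m$. Let the group $\mu_m$ of $m$-th roots of unity act on $\cR$ by $q^n\mapsto\zeta^nq^n$, fixing $\log q$. This action extends the one on $\cL$ and commutes with $D$. It extends the operators $P_{z,m}$ to $\cR$. For $B\in\cR$, we write $B(q^m)$ for the result of replacing $q^n$ by $q^{mn}$ and $\log q$ by $m\log q$. We define the $\C$-linear operator $U(m)$ on $\cR$ by
\[
P_{0,m}A=(A|U(m))(q^m).
\]
Finally, let $\cS_m\subset\cS$ be the subspace of those $A$ such that $-n$ is a square modulo $m$ for every $n$ occurring in $A$.

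\medskip
\noindent\emph{Step 2: we have $\cS_m=\cS$ and $\cS|U(m)=\cS$.}
Let $B\in\cS$. Since $W(F(q^m))$ is the pullback of $W(F)$, there is a $\phi_0\in\Sol(W(F(q^m)))$ which sends $d(F(q^m))$ to $B(q^m)$. Both of these elements, and all of their derivatives, are fixed by $\mu_m$. So $\phi_0$ is $\mu_m$-equivariant.

Extend $\phi_0$ to some $\phi_1\in\Sol(W_m)$, and put
\[
\phi:=\frac1m\sum_{\zeta\in\mu_m}\zeta\circ\phi_1\circ\zeta^{-1}.
\]
Then $\phi\in\Sol(W_m)$ is equivariant and still extends $\phi_0$. Let $A:=\phi(dF)\in\cS$. By equivariance, $\phi(d(P_{z,m}F))=P_{z,m}A$ for every $z$. Applying $\phi$ to \eqref{LinHyp} gives
\[
A\in\cS_m,\qquad A|U(m)=\lambda_mB.
\]
Thus the image of $\cS_m$ under $U(m)$ contains $\cS$. Since $\cS_m\subset\cS$ and $\cS$ is finite-dimensional, both claims follow.

\medskip
\noindent\emph{Step 3: conclusion.}
Suppose that $n$ occurs in an element of $\cS$. Every prime $\ell\nmid Nu$ has a power $M>1$ with $M\equiv1\pmod{Nu}$. By Step~2, the rational number $-n$ is a square modulo all these primes. It is therefore the square of a rational number, and so $n\leq0$.

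As $\cS$ is a finite-dimensional subspace of $\cR$, the numbers $n$ which occur in it are also bounded below. For large $m$, none of them is a non-zero multiple of $m/u$. For such $m$, Step~2 gives
\[
\cS=\cS|U(m)\subset\C[\log q].
\]
Hence some power $D^r$ kills $\cS$. For every $\phi\in\Sol(W(F))$ we then have $\phi(d(D^rF))=D^r\phi(dF)=0$. It follows that $d(D^rF)=0$, so $D^rF$ is algebraic over $E$.
\end{proof}

\section{Proof of Theorem~\ref{Main} and Corollary~\ref{Examples}}\label{MainProof}

Let $\mathcal A\subset\cL$ be the field of series which are differentially algebraic over $\Mp$. It contains $q$ and is stable under the operators $P_{z,m}$. By Lemma~\ref{MpLemma} (1), for every $m\geq1$ we have
\begin{equation}\label{Dilate}
g(q)\in\mathcal A\iff g(q^m)\in\mathcal A.
\end{equation}

The mock theta functions of a given weight form a vector space, and this space is stable under rational translations and integral dilations of $\tau$. So $P_{z,m}F$ is a mock theta function whenever $F$ is one, and its non-holomorphic part is obtained by sieving that of $F$. Removing terms of the non-holomorphic part in this way is a device of Bringmann and Ono \cite{BO}.

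\begin{proof}[Proof of Theorem~\ref{Main}]
Suppose that $F\in\mathcal A$. In \eqref{Fminus}, take each $\varphi_t$ to be odd if $e=0$ and even if $e=1$. Choose $t$ and $a\geq1$ with $\varphi_t(a)\neq0$, and choose $s>2v_p(2a)$. For every other index $t'$ in \eqref{Fminus}, the integer $tt'$ is not a square. So there is a prime $\ell_{t'}\nmid2att'$ modulo which $tt'$ is a non-residue. Put
\[
m_0:=tp^{2s}\prod_{t'\neq t}\ell_{t'},\qquad F_1:=P_{-ta^2,m_0}F\in\mathcal A.
\]

This sieve removes the term $cv^{-1/2}$ and all terms belonging to an index $t'\neq t$. The remaining terms have $y^2\equiv a^2\pmod{p^{2s}}$, and hence $y\equiv\pm a\pmod{p^s}$ for exactly one choice of sign. The term with $y=a$ remains. Pairing $y$ with $-y$, we see that $F_1^-$ is a non-zero multiple of $R_\varphi(t\tau)$ for some adapted function $\varphi$.

By Lemma~\ref{MpLemma} (2), $F_1$ differs from a non-zero multiple of $G_\varphi(q^t)$ by a series which is algebraic over $\Mp$. By \eqref{Dilate}, we obtain $G_\varphi\in\mathcal A$.

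We now check the hypotheses of Theorem~\ref{Rigidity} for $G_\varphi$, with $E=\Mp$ and with $N$ a period of $\varphi$. Let $m=M^2$ with $M\equiv1\pmod N$. If $-z$ is not a square modulo $m$, then \eqref{Rdef} gives $P_{z,m}R_\varphi=0$. Moreover, $m\mid y^2$ if and only if $M\mid y$, and $\varphi(My)=\varphi(y)$. Therefore
\[
P_{0,m}R_\varphi(\tau)=M^eR_\varphi(m\tau).
\]
By Lemma~\ref{MpLemma} (2), hypotheses (a) and (b) hold, with $\lambda_m=M^e$.

Theorem~\ref{Rigidity} now shows that some $D^rG_\varphi$ is algebraic over $\Mp$. This contradicts Proposition~\ref{Transcendence}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Examples}]
The field $\mathcal A$ contains $q$, $E_2$, $\eta(24\tau)$, and all unary theta functions with integral exponents. In view of \eqref{Dilate} and Theorem~\ref{Main}, it suffices to find, for each series $g$ in the list, an integer $m\geq1$ and elements $h_1,h_2\in\mathcal A$ such that $h_1g(q^m)+h_2$ is a mock theta function with non-zero shadow.

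For i) this is contained in \cite{BO} and \cite{ZagierB}, with $h_1$ a power of $q$ and $h_2=0$. For ii) it is proved in \cite{Bringmann}, with $m=24$, $h_1=q^{-1}$, and $h_2$ a constant multiple of $E_2(24\tau)/\eta(24\tau)$. For iv) it is \cite[Theorem 1.1]{MOR}, with $h_1=1/\theta_\psi$ and $h_2$ a constant multiple of $E_2/\theta_\psi$, where $\theta_\psi$ is the unary theta function attached to $\psi$.

For iii), Zagier \cite{ZagierH} showed that $\sum_{n\geq0}H(n)q^n$ is a mock theta function of weight $3/2$. In its non-holomorphic part \eqref{Fminus} only $t=1$ occurs, and $\varphi_1$ is a non-zero constant. Applying $P_{b,a}$ keeps the terms with $y^2\equiv-b\pmod a$, and by hypothesis there are such terms with $y\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S. Ahlgren and B. Kim, \emph{Mock theta functions and weakly holomorphic modular forms modulo 2 and 3}, Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015).

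\bibitem{Andersen} N. Andersen, \emph{Classification of congruences for mock theta functions and weakly holomorphic modular forms}, Q. J. Math. \textbf{65} (2014).

\bibitem{BRR} O. Beckwith, M. Raum, and O. Richter, \emph{Nonholomorphic Ramanujan-type congruences for Hurwitz class numbers}, Proc. Natl. Acad. Sci. USA \textbf{117} (2020).

\bibitem{Bridy} A. Bridy, \emph{Automatic sequences and curves over finite fields}, Algebra Number Theory \textbf{11} (2017).

\bibitem{Bringmann} K. Bringmann, \emph{On the explicit construction of higher deformations of partition statistics}, Duke Math. J. \textbf{144} (2008).

\bibitem{BGK} K. Bringmann, P. Guerzhoy, and B. Kane, \emph{Mock modular forms as $p$-adic modular forms}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem{BO} K. Bringmann and K. Ono, \emph{Dyson's ranks and Maass forms}, Ann. of Math. \textbf{171} (2010).

\bibitem{Cais} B. Cais, \emph{On the $U_p$-operator in characteristic $p$}, arXiv:1305.4188.

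\bibitem{CC} L. Candelori and F. Castella, \emph{A geometric perspective on $p$-adic properties of mock modular forms}, arXiv:1605.05765.

\bibitem{Gouvea} F. Gouv\^ea, \emph{Arithmetic of $p$-adic modular forms}, Lecture Notes in Math. \textbf{1304}, Springer, 1988.

\bibitem{GKO} P. Guerzhoy, Z. Kent, and K. Ono, \emph{$p$-adic coupling of mock modular forms and shadows}, Proc. Natl. Acad. Sci. USA \textbf{107} (2010).

\bibitem{Johnson} J. Johnson, \emph{K\"ahler differentials and differential algebra}, Ann. of Math. \textbf{89} (1969).

\bibitem{Katz1} N. Katz, \emph{Higher congruences between modular forms}, Ann. of Math. \textbf{101} (1975).

\bibitem{Katz2} N. Katz, \emph{$p$-adic interpolation of real analytic Eisenstein series}, Ann. of Math. \textbf{104} (1976).

\bibitem{MOR} M. H. Mertens, K. Ono, and L. Rolen, \emph{Mock modular Eisenstein series with Nebentypus}, Int. J. Number Theory \textbf{17} (2021).

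\bibitem{vdPS} M. van der Put and M. Singer, \emph{Galois theory of linear differential equations}, Grundlehren Math. Wiss. \textbf{328}, Springer, 2003.

\bibitem{Rausch} K. Rausch, \emph{Mock modular forms from the $k$-rank moments}, arXiv:2510.04708.

\bibitem{SS} R. Sch\"afke and M. Singer, \emph{Consistent systems of linear differential and difference equations}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem{Serre} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Lecture Notes in Math. \textbf{350}, Springer, 1973.

\bibitem{Wang} W. Wang, \emph{A classification of simple congruences for modular and mock modular forms of weights $1/2$ and $3/2$}, arXiv:2612.08983.

\bibitem{ZagierH} D. Zagier, \emph{Nombres de classes et formes modulaires de poids $3/2$}, C. R. Acad. Sci. Paris S\'er. A \textbf{281} (1975).

\bibitem{ZagierB} D. Zagier, \emph{Ramanujan's mock theta functions and their applications (after Zwegers and Ono--Bringmann)}, Ast\'erisque \textbf{326} (2009).

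\bibitem{Zwegers} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Universiteit Utrecht, 2002.

\end{thebibliography}

\end{document}
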